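\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eu}{\mathrm e}

\title[The Cheon--Hwang conjecture]{A Proof of the Cheon--Hwang Conjecture
and a Rectangular Dittert Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nonnegative $m\times n$ matrix with fixed positive entry sum,
row-sum vector $r$ and column-sum vector $c$, and let $\sigma_k(A)$ be the sum
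of its subpermanents of order $k$. For $m=n$, Cheon and Hwang conjectured that
$\binom nk(e_k(r)+e_k(c))-\sigma_k(A)$ is maximized only by the constant
matrix. The case $k=n$ is Dittert's conjecture. We prove the Cheon--Hwang
conjecture for all $2\le k\le n$. We also prove the stronger statement in
which $\binom nk$ is replaced by $1$, for rectangular matrices, whenever
$k\ge10$ or $\min(m,n)\ge600$. For $k=m=n\ge4$ a short second-moment argument
lowers the coefficient to $4/n$. The other cases combine the capacity of
stable polynomials with a counting argument that bounds the line sums of a
maximizer. The numerical comparisons are recorded in two appendices.
\end{abstract}

\maketitle

\section{Introduction}

For a nonnegative matrix $A$, let $r=(r_i)$ and $c=(c_j)$ be its vectors of
row and column sums. Write $e_k$ for the $k$th elementary symmetric polynomial
and
\[
 \sigma_k(A)=\sum_{|I|=|J|=k}\per A[I,J].
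\]
Let $\mathcal K_n$ be the set of nonnegative $n\times n$ matrices with entry
sum $n$, and let $J_n$ be the all-ones matrix. Dittert's conjecture is the
inequality
\begin{equation}\label{eq:dittert}
 \prod_ir_i+\prod_jc_j-\per A\le2-\frac{n!}{n^n}\qquad(A\in\mathcal K_n),
\end{equation}
with equality only at $J_n/n$. For doubly stochastic $A$ it becomes the
Egorychev--Falikman theorem \cite{Egorychev,Falikman}. That theorem has a
second extension, conjectured by Tverberg and proved by Friedland
\cite{Friedland}: $J_n/n$ minimizes every $\sigma_k$ among doubly stochastic
matrices. Cheon and Hwang \cite{CH92} proposed a statement containing both;
see also the survey \cite{CW05}.

\begin{conjecture}[Cheon--Hwang]\label{conj:ch}
For $2\le k\le n$ and $A\in\mathcal K_n$,
\[
 \binom nk\bigl(e_k(r)+e_k(c)\bigr)-\sigma_k(A)
 \le\binom nk^2\Bigl(2-\frac{k!}{n^k}\Bigr),
\]
with equality if and only if $A=J_n/n$.
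\end{conjecture}

Most earlier work concerns $k=n$. Sinkhorn \cite{Sinkhorn} and Hwang
\cite{Hwang87} proved \eqref{eq:dittert} for $n=2$ and $n=3$. Hwang
\cite{Hwang86} identified the positive maximizers, and Cheon--Wanless
\cite{CW12} restricted the zero patterns of the others. In 2026 Pang
\cite{Pang} treated $n\ge17$ and Kafidov \cite{Kafidov} treated $n=16$, while
exact certificates were given for $n=4,5$ \cite{LXY,He}. Dai, Deng, Shi, Wu
and Yang \cite{Dai} presented a proof for all $n$, based on an analysis of
boundary strata. We know of no earlier proof of Conjecture~\ref{conj:ch} for
general $k$.

To compare statements of this kind, call $\Lambda>0$ \emph{admissible} for
$(k,m,n)$ if, among nonnegative $m\times n$ matrices with a fixed positive
entry sum,
\[
 \Lambda\bigl(e_k(r)+e_k(c)\bigr)-\sigma_k(A)
\]
is maximized only by the constant matrix. By Maclaurin's inequality an
admissible weight remains admissible when it is increased, so smaller weights
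give stronger theorems. Conjecture~\ref{conj:ch} says that $\binom nk$ is
admissible for $(k,n,n)$.

The weight $1$ has a combinatorial meaning. The functional then counts the
weighted $k$-semimatchings of Cheon--Wanless \cite{CW07}, that is, the sets of
$k$ cells with distinct rows or distinct columns. Up to normalization, it is
the probability that $k$ independent random cells form such a set. A related
probabilistic problem was posed by Hajek \cite{Hajek}.

Our first result settles the conjecture, with a bounded weight.

\begin{theorem}\label{thm:ch}
For all $2\le k\le n$, the weight $\min\{\binom nk,10\}$ is admissible for
$(k,n,n)$. In particular, Conjecture~\ref{conj:ch} is true.
\end{theorem}

Most of the work goes into the following inequality, which has weight $1$ and
allows any aspect ratio. Write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{theorem}[Rectangular Dittert inequality]\label{thm:rect}
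Let $2\le k\le\min(m,n)$, and suppose that $k\ge10$ or $\min(m,n)\ge600$. Then
the weight $1$ is admissible for $(k,m,n)$. Equivalently, $k$ independent
cells drawn from any distribution on an $m\times n$ board have distinct rows
or distinct columns with probability at most
\[
 1-\Bigl(1-\frac{(m)_k}{m^k}\Bigr)\Bigl(1-\frac{(n)_k}{n^k}\Bigr),
\]
and only the uniform distribution attains this bound.
\end{theorem}

For the permanent itself the weight can be taken below $1$.

\begin{theorem}\label{thm:per}
For $n\ge4$ and $A\in\mathcal K_n$,
\[
 \prod_ir_i+\prod_jc_j-\frac n4\per A\le2-\frac n4\cdot\frac{n!}{n^n},
\]
with equality if and only if $A=J_n/n$.
\end{theorem}

We expect the weight $1$ to be admissible for every triple, but we do not
prove this. The triples left open here are those with $3\le k\le9$ and
$\min(m,n)<600$, other than $k=m=n$.

The proof of Theorem~\ref{thm:per} starts from Hwang's multiplier conditions
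and the summed form of them used in \cite[Section~3]{Dai}. The summed
equations make the second moment of a certain random variable small, while the
one-sided conditions make it large. The argument needs no classification of
supports, and it does not use the main theorem of \cite{Dai}.

For Theorem~\ref{thm:rect} we first show that no line sum of a maximizer
exceeds its average by a factor greater than $(k-1)/(k-3)$. When
$\min(m,n)\le\frac52k(k-1)$, we combine this with Gurvits's capacity
inequality \cite{Gurvits} and the padding device of Friedland--Gurvits
\cite{FG}. On larger boards we show that the quadratic form governing the
averaging of two columns is positive definite. Averaging two lines goes back,
in this problem, to Hwang \cite{Hwang86}.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:per} proves
Theorem~\ref{thm:per}. Sections~\ref{sec:heavy}--\ref{sec:large} treat the
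weight $1$, and Section~\ref{sec:small} treats the small orders in
Theorem~\ref{thm:ch}. The cases are assembled in Section~\ref{sec:completion}.

\section{Preliminaries and the two-line reduction}\label{sec:prelim}

Assume $2\le k\le m\le n$. Except in Section~\ref{sec:per}, we work with a
nonnegative $m\times n$ matrix $P=(p_{ij})$ of entry sum $1$. The constant such
matrix is $U$. Norms are Euclidean, and $x^*$ is the largest coordinate of a
vector $x$.

Draw $k$ independent cells with law $P$. Let $\mathcal R$ and $\mathcal C$ be
the events that their rows, respectively their columns, are distinct. Put
\begin{gather*}
 R=\Pr(\mathcal R)=k!\,e_k(r),\qquad C=\Pr(\mathcal C)=k!\,e_k(c),\\
 S=\Pr(\mathcal R\cap\mathcal C)=k!\,\sigma_k(P),\qquad
 F_\Lambda=\Lambda(R+C)-S,\\
 a=\frac{(m)_k}{m^k},\qquad b=\frac{(n)_k}{n^k},\qquad
 \mu=\frac km,\qquad\beta=\frac kn.
\end{gather*}
Thus $a\le b$ and $\beta\le\mu$. At $U$ we have $(R,C,S)=(a,b,ab)$.

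\subsection{Maximizers}

Maclaurin's inequality gives $R\le a$ and $C\le b$, with equality only when the
corresponding vector of sums is constant. Comparison with $U$ shows that
$R,C>0$ at a maximizer of $F_\Lambda$ with $\Lambda\ge1$. At a maximizer of
$F_1$ the same comparison gives
\begin{gather}
 R-S\ge a(1-b),\qquad C-S\ge b(1-a),\label{eq:gaps}\\
 (b-C)+(1-b)(a-R)\le bR-S.\label{eq:budget}
\end{gather}

Fix two rows $x,x'\in\mathbb R^n$ of $P$. Draw $k-2$ cells, and let
$\mathcal E$ be the event that they lie in distinct rows other than these two.
Let $Q_{jj'}$ be the probability that $\mathcal E$ occurs and that the list
formed by $j$, $j'$ and the $k-2$ drawn columns contains a repetition. We
regard $Q$ and
\[
 Q_\Lambda=Q+(\Lambda-1)\Pr(\mathcal E)J_n
\]
as symmetric bilinear forms.

\begin{lemma}\label{lem:two}
If $P$ maximizes $F_\Lambda$, then $Q_\Lambda(x,x)\le Q_\Lambda(x,x')$ and
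$Q_\Lambda(x-x',x-x')\le0$. The transposed statement holds for two columns.
\end{lemma}

\begin{proof}
Write $F_\Lambda=\Lambda C+(\Lambda-1)R+\Pr(\mathcal R\setminus\mathcal C)$,
and vary the two rows with $x+x'$ fixed. Then $C$ is constant, and so is the
total contribution to the other two terms of samples meeting at most one of
the two rows. What remains is $k(k-1)Q_\Lambda(x,x')$. Differentiating along
$((1-\varepsilon)x,\,x'+\varepsilon x)$ gives the first inequality. Exchange
the rows and add to obtain the second.
\end{proof}

\subsection{Stable polynomials}

A homogeneous polynomial with nonnegative coefficients is \emph{stable} if it
does not vanish when all variables have positive real part. Products of stable
polynomials are stable. By the Gauss--Lucas theorem $e_k$ is stable, and hence
so is $e_k(Mz)$ for a nonnegative matrix $M$ with at least $k$ nonzero rows.
Write $\bar z$ for the mean of the coordinates of $z$.

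\begin{theorem}[Gurvits]\label{thm:gurvits}
Let $f$ be stable of degree $n$ in $n$ variables. Its coefficient of
$z_1\cdots z_n$ is at least
\[
 \frac{n!}{n^n}\inf_{z>0}\frac{f(z)}{z_1\cdots z_n}.
\]
If $\nabla f(\one)=\one$, this coefficient is at least $n!/n^n$, with equality
only for $f=\bar z^{\,n}$.
\end{theorem}

\begin{theorem}\label{thm:stable}
Let $f$ be stable. The sum of its multiaffine terms is stable or zero. For
every real vector $d$, one has $f(\one+td)=f(\one)\prod_l(1+t\nu_l)$ with all
$\nu_l$ real.
\end{theorem}

Theorem~\ref{thm:gurvits} is in \cite[Sections~2 and~5]{Gurvits}; see also
\cite{GL}. The first assertion of Theorem~\ref{thm:stable} is due to
Choe--Oxley--Sokal--Wagner \cite[Section~4]{COSW}, and the second is in
\cite[Section~4]{Gurvits}.

Let $[f]$ denote the sum of the multiaffine coefficients of $f$. For
$f(z)=k!\,e_k(Pz)$ we have $f(\one)=R$ and $[f]=S$.

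\begin{lemma}\label{lem:cap}
Let $f$ be stable of degree $k<n$ in $n$ variables. Suppose that
$f(z)\ge\varkappa\prod_jz_j^{\alpha_j}$ for all $z>0$, where
$\alpha\in[0,1]^n$ has sum $k$. Then
\[
 [f]\ge\varkappa\,b\,
 \exp\Bigl(-\frac{\|\alpha-\beta\one\|^2}{2-\beta-\alpha^*}\Bigr).
\]
\end{lemma}

\begin{proof}
The coefficient of $z_1\cdots z_n$ in $f(z)\bar z^{\,n-k}$ is
$(n!/n^n)[f]/b$. Put $t_j=(\alpha_j-\beta)/(1-\beta)$, so that $t_j\le1$ and
$\sum t_j=0$. The AM--GM inequality with weights $(1-t_j)/n$ gives
\[
 \bar z^{\,n-k}\ge\prod_{j:\,t_j<1}\Bigl(\frac{z_j}{1-t_j}\Bigr)^{1-\alpha_j}.
\]
Theorem~\ref{thm:gurvits} therefore yields
\[
 [f]\ge\varkappa\,b\,
 \exp\Bigl(-(1-\beta)\sum_j\{(1-t_j)\log(1-t_j)+t_j\}\Bigr).
\]
The expression in braces is at most $t_j^2/2$ when $t_j\le0$. When $t_j\ge0$
it is at most $t_j^2/(2-t_j)$, because $\log(1-t)\le-2t/(2-t)$ on $[0,1)$. In
both cases it is at most $t_j^2/(2-t^*)$. Finally,
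$(1-\beta)(2-t^*)=2-\beta-\alpha^*$.
\end{proof}

The next corollary is the rectangular form of Friedland's theorem.

\begin{corollary}\label{cor:unique}
If $k<n$, the vectors $r$ and $c$ are constant, and $S\le ab$, then $P=U$.
\end{corollary}

\begin{proof}
The polynomial $a^{-1}k!\,e_k(Pz)\bar z^{\,n-k}$ has gradient $\one$ at
$\one$, and its multiaffine coefficient is at most $n!/n^n$. Hence
$k!\,e_k(Pz)=a\bar z^{\,k}$. Taking $z$ to be $n$ times a unit coordinate
vector shows that each column of $nP$ is a probability vector attaining
equality in Maclaurin's inequality.
\end{proof}

\subsection{Elementary symmetric polynomials}

Put $\omega_k=(1+\frac1{k-1})^{k-1}$, so that $\omega_k<\eu$.

\begin{lemma}\label{lem:recip}
If $x_1,\ldots,x_k>0$ have sum $k$, then
\[
 \sum_l\frac1{x_l}-k\le\omega_k\Bigl(\frac1{x_1\cdots x_k}-1\Bigr).
\]
\end{lemma}

\begin{proof}
We show that $e_{k-1}(x)+(\omega_k-k)e_k(x)\le\omega_k$ on the closed simplex,
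by a standard smoothing argument. If two coordinates vary with fixed sum, the
left side is an affine function of their product. A maximizer with the fewest
nonzero coordinates therefore has all of them equal. The value at such a point
is $\omega_k$ if there are $k$ or $k-1$ of them, and $0$ otherwise.
\end{proof}

Suppose that $C>0$. Rolle's theorem, applied $n-k$ times to
$\prod_j(t+nc_j)$, gives
\begin{equation}\label{eq:roots}
 k!\,e_k(c+t\one/n)=b\prod_{l=1}^k(t+x_l),
\end{equation}
where $x_l>0$, $\sum_lx_l=k$ and $\prod_lx_l=C/b$. This factorization and the
next lemma also hold for the row sums, with $(r,m,a,R)$ in place of
$(c,n,b,C)$.

\begin{lemma}\label{lem:deficit}
If $k\ge3$ and $C>0$, then
\[
 \log\frac bC\ge\binom k2\frac n{n-1}
 \Bigl(1-\frac23\cdot\frac{k-2}{n-2}\,(nc^*-1)\Bigr)\|c-\one/n\|^2.
\]
\end{lemma}

\begin{proof}
Put $v=nc-\one$ and $y=x-\one$. Expanding \eqref{eq:roots} in powers of $1+t$
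gives $e_s(y)=\frac{(k)_s}{(n)_s}e_s(v)$. Both vectors have sum zero, so
$\sum y_l^s=\frac{(k)_s}{(n)_s}\sum v_j^s$ for $s=2,3$. Now use
$\log(1+y)\le y-y^2/2+y^3/3$ and $\sum v_j^3\le v^*\sum v_j^2$.
\end{proof}

\section{A second-moment argument for the permanent}\label{sec:per}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
In this section $A=(a_{ij})\in\mathcal K_n$, and
\[
 R=\prod_ir_i,\quad C=\prod_jc_j,\quad \Pi=\frac n4\per A,\quad
 \Phi=R+C-\Pi,\quad\Gamma=\frac n4\cdot\frac{n!}{n^n}.
\]
The sequence $(n-1)\Gamma$ decreases for $n\ge4$, so $(n-1)\Gamma\le9/32$ and
$\Gamma\le3/32$. Let $A$ maximize $\Phi$. After transposing we may assume
$R\ge C$. Since $R,C\le1$, comparison with $J_n/n$ gives
\begin{equation}\label{eq:pbudget}
 2(1-R)+\Pi\le\Gamma,\qquad R\ge\frac{61}{64},\qquad C-\Pi\ge\frac{29}{32}.
\end{equation}

Put $f_i=1/r_i-1$ and $g_j=1/c_j-1$. By Euler's identity the multiplier of the
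constraint $\sum a_{ij}=n$ is $\Phi$. The first-order conditions are thus
\begin{equation}\label{eq:kkt}
 \frac n4\per A(i|j)\ge\Pi+Rf_i+Cg_j,
\end{equation}
with equality if $a_{ij}>0$. Here $A(i|j)$ omits row $i$ and column $j$.
Multiply by $a_{ij}$ and sum along a row or a column:
\begin{equation}\label{eq:summed}
 C\sum_ja_{ij}g_j=-(R-\Pi)r_if_i,\qquad
 R\sum_ia_{ij}f_i=-(C-\Pi)c_jg_j.
\end{equation}
We have $\sum r_if_i=\sum c_jg_j=0$. Set
\[
 V=\sum_ir_if_i^2=\sum_if_i,\qquad V'=\sum_jc_jg_j^2=\sum_jg_j.
\]
Evaluating $\sum a_{ij}f_ig_j$ in two ways gives $R(R-\Pi)V=C(C-\Pi)V'$. If
$V=0$, then $A$ is doubly stochastic, and $A=J_n/n$ by the equality case of
the van der Waerden inequality \cite{Egorychev}. Assume from now on that
$V>0$.

Let each column $j$ independently choose a row $\iota_j$, taking $i$ with
probability $a_{ij}/c_j$, and put
\[
 W=\sum_jf_{\iota_j}-\sum_if_i.
\]
By \eqref{eq:summed}, $\E f_{\iota_j}=-(C-\Pi)g_j/R$. It follows that
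$\E W=-\Phi V/C$ and
\[
 \sum_jc_j\Var f_{\iota_j}=V-\frac{(C-\Pi)^2}{R^2}V'=\frac{\Pi\Phi}{RC}V.
\]
Put $\tau=\Pi/R$. We have $1/c_j\le1+g^*$ and $\Phi\le2R$, and
\eqref{eq:pbudget} gives $\Phi^2\le(R+C)^2\le4.02\,RC$. Hence
\begin{equation}\label{eq:upper}
 \frac CR\,\E W^2\le2\tau(1+g^*)V+4.02\,V^2.
\end{equation}

For $i\ne i'$, consider the event that row $i$ is chosen twice, row $i'$ is
not chosen, and every other row is chosen once. These events are disjoint, and
on this one $W=f_i-f_{i'}$. By \eqref{eq:kkt} and \eqref{eq:summed}, its
probability is
\[
 \frac1{2C}\sum_ja_{ij}\per A(i'|j)
 \ge\frac{2R}{nC}\bigl(\tau+r_i(f_{i'}-f_i)\bigr).
\]
With $d_{ii'}=\max\{f_{i'}-f_i,0\}$ we obtain
\[
 \frac CR\,\E W^2\ge\frac2n\sum_{i,i'}\bigl(\tau d_{ii'}^2+r_id_{ii'}^3\bigr)
 \ge\frac2n\sum_{i,i'}r_{i'}\bigl(\tau d_{ii'}^2+r_id_{ii'}^3\bigr).
\]
The last step is Chebyshev's sum inequality in $i'$: the $r_{i'}$ have mean
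$1$, and $d_{ii'}$ is a nonincreasing function of $r_{i'}$.

Now $\sum r_ir_{i'}d_{ii'}^2=nV$. The pairs with $d_{ii'}>0$ have total weight
$\sum r_ir_{i'}\le e_2(r)\le\binom n2$, so H\"older's inequality gives
$\sum r_ir_{i'}d_{ii'}^3\ge nV\sqrt{2V/(n-1)}$. Also $(1-1/r^*)^2\le V$, so
$1\ge r_i(1-\sqrt V)$ for every $i$. Therefore
\begin{equation}\label{eq:lower}
 \frac CR\,\E W^2\ge2\tau(1-\sqrt V)V+V\sqrt{\frac{8V}{n-1}}.
\end{equation}

It remains to compare the two bounds. Lemma~\ref{lem:recip} gives
$V\le\eu(1-R)/R$. With \eqref{eq:pbudget} this yields
\[
 V+\frac\eu2\tau\le V_0:=1.43\,\Gamma<0.135.
\]
Thus $g_j^2/(1+g_j)\le V'\le(32/29)^2V<1/6$. This forces $g^*<1/2$, and then
$g^*\le\frac32\sqrt V$. Moreover,
$5\tau\le\frac{10}\eu(V_0-V)\le3(\sqrt{V_0}-\sqrt V)$. So \eqref{eq:upper} and
\eqref{eq:lower} imply
\[
 \sqrt{\frac8{n-1}}\le5\tau+4.02\sqrt V\le4.02\sqrt{V_0}.
\]
Squaring gives $8\le4.02^2\cdot1.43\cdot\frac9{32}<7$, a contradiction.
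\end{proof}

\section{Heavy rows and columns}\label{sec:heavy}

We return to the notation of Section~\ref{sec:prelim}. For $k\ge4$ put
\[
 \theta=\frac{k-1}{k-3}.
\]

\begin{proposition}\label{prop:heavy}
If $k\ge4$ and $P$ maximizes $F_1$, then $r^*\le\theta/m$ and
$c^*\le\theta/n$.
\end{proposition}

\begin{proof}
The argument does not use $m\le n$, so it is enough to treat rows. Assume
$r_1=r^*$. Let $i_1,\ldots,i_k$ be the rows of the drawn cells, and put
\[
 \mathcal D=(\mathcal R\setminus\mathcal C)\cap\{i_1=1\}.
\]
This event has positive probability. Indeed, by \eqref{eq:gaps} some sample of
positive probability lies in $\mathcal R\setminus\mathcal C$. If it avoids row
$1$, keep two cells with a common column and replace another cell by a
positive cell of row $1$. Then reorder the sample.

Write $\E$ for expectation conditional on $\mathcal D$; this law is symmetric
in the cells $2,\ldots,k$. Call $l\in\{2,\ldots,k\}$ \emph{spare} if a repeated
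column remains when cell $l$ is deleted. At least $k-3$ of these $k-1$ indices
are spare. Thus, if $\chi$ is the indicator that $2$ is spare, then
\begin{equation}\label{eq:spare}
 \E[\chi Y]\ge\theta^{-1}\E Y
\end{equation}
for every $Y\ge0$ that is symmetric in the cells $2,\ldots,k$.

Let $\mathcal D'$ be the event that the cells $1,3,\ldots,k$ have distinct rows
and a repeated column, and that $i_1=1$. For $i\ne1$, let $\nu_i$ be the
probability that $\mathcal D'$ occurs and these cells avoid row $i$. Then
$\Pr(\mathcal D,\,i_2=i,\,\chi=1)=r_i\nu_i$. Apply Lemma~\ref{lem:two} to the
rows $x,x'$ with indices $1,i$. Discarding the repetitions that need the second
copy of $x$, we get
\begin{equation}\label{eq:switch}
 \Pr(\mathcal D,\,i_2=i)=Q(x,x')\ge Q(x,x)\ge r_1\nu_i.
\end{equation}
Multiply by $r_i$ and sum over $i$. This gives
$\E r_{i_2}\ge r_1\E\chi\ge r_1/\theta$. The variable
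$Z=1-\sum_{l\ge2}r_{i_l}$ is at least $r_1$ on $\mathcal D$, and hence
\[
 0<\E Z\le1-(k-1)r_1/\theta.
\]

Summing \eqref{eq:switch} without weights gives
$\Pr(\mathcal D)\ge r_1(m-k+1)\Pr(\mathcal D')$. Given an outcome in
$\mathcal D'$, the second cell completes it to an outcome in $\mathcal D$ with
probability $1-\sum_{l\ne2}r_{i_l}$. This is at most $Z$, because
$r_{i_2}\le r_1$. Thus $\Pr(\mathcal D')\ge\Pr(\mathcal D)\,\E[\chi/Z]$. By
\eqref{eq:spare} and Jensen's inequality,
\[
 1\ge r_1(m-k+1)\,\E[\chi/Z]\ge\frac{(m-k+1)r_1/\theta}{1-(k-1)r_1/\theta}.
\]
This rearranges to $mr_1\le\theta$.
\end{proof}

\section{The capacity argument}\label{sec:capacity}

\begin{proposition}\label{prop:capacity}
If $k\ge10$, $k<n$ and $m\le\frac52k(k-1)$, then $U$ is the only maximizer of
$F_1$.
\end{proposition}

Let $P$ be a maximizer. A minus sign in a subscript denotes deletion of the
indicated coordinates. Define
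\begin{gather*}
 X_i=\frac{e_{k-1}(r_{-i})}{k\,e_k(r)},\qquad
 \alpha_j=k\sum_ip_{ij}X_i,\qquad
 \xi=\log\frac bC,\qquad\eta=\frac{a-R}R,\\
 K=\frac{20(n-1)}{9n(1-\beta/5)},\qquad
 \rho=\min\Bigl\{1,\frac53\mu\Bigr\},\qquad L=\frac{10}3\beta\rho.
\end{gather*}
Conditional on $\mathcal R$, row $i$ is used with probability $\pi_i=kr_iX_i$,
and $\alpha_j$ is the expected number of cells in column $j$. In particular
$\sum r_iX_i=1$ and $\sum\alpha_j=k$.

\begin{lemma}\label{lem:alpha}
One has $\|kc-\beta\one\|^2\le K\xi$ and $\|\alpha-kc\|^2\le L\eta$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:heavy} gives $nc^*-1\le2/7$. The first bound follows
from Lemma~\ref{lem:deficit}, since $\frac{k-2}{n-2}\le\beta$ and
$\frac4{21}<\frac15$.

For the second, put $\mathcal V=\sum_ir_i(X_i-1)^2$. The identities
\[
 X_{i'}-X_i=(r_i-r_{i'})\frac{e_{k-2}(r_{-ii'})}{k\,e_k(r)},\qquad
 \pi_i-\pi_{i'}=(r_i-r_{i'})\frac{e_{k-1}(r_{-ii'})}{e_k(r)}
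\]
show that $\pi$ is ordered like $r$ and that $X$ is ordered oppositely.
Chebyshev's sum inequality gives $\sum_i(r_iX_i)X_i\le\bar X$, that is,
$\mathcal V\le\bar X-1$.

A heaviest row has $X_i\le1$, so $\pi^*\le kr^*\le\theta\mu$. Newton's
inequality $e_{k-2}e_k\le e_{k-1}^2$ for the vector $r_{-ii'}$ gives
\[
 \pi_{ii'}:=\frac{r_ir_{i'}e_{k-2}(r_{-ii'})}{e_k(r)}
 \le\pi_i\pi_{i'}\le\theta^2\mu^2.
\]
Consequently
\begin{align*}
 \mathcal V=\sum_{i<i'}r_ir_{i'}(X_i-X_{i'})^2
 &=\frac1k\sum_{i<i'}\pi_{ii'}(r_i-r_{i'})(X_{i'}-X_i)\\
 &\le\frac{\theta^2\mu^2}k\,m(\bar X-1)=\theta^2\mu(\bar X-1).
\end{align*}
Since $\theta^2<5/3$, the two estimates give $\mathcal V\le\rho(\bar X-1)$.

Take the logarithmic derivative at $t=0$ in the row version of
\eqref{eq:roots}. It gives $k\bar X=\sum_l1/x_l$, so
$k(\bar X-1)\le\omega_k\eta$ by Lemma~\ref{lem:recip}. Cauchy--Schwarz in each
column now yields
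\[
 \|\alpha-kc\|^2=k^2\sum_j\Bigl(\sum_ip_{ij}(X_i-1)\Bigr)^2
 \le k^2c^*\mathcal V\le\theta\omega_k\beta\rho\eta.
\]
Finally, $\theta\omega_k<10/3$. This is checked directly for $k=10,11$, and
for $k\ge12$ it follows from $11\eu/9<10/3$.
\end{proof}

\begin{lemma}\label{lem:criterion}
One has $\alpha^*\le1$ and
\begin{equation}\label{eq:criterion}
 Ka+\frac{Lb}{1-b}+\beta+\alpha^*<2.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=(1-C/b)/a$. Dividing \eqref{eq:budget} by $bR$ and using $R\le a$ gives
$u+\frac{1-b}b\eta\le1$. By convexity and $a\le b$,
\[
 \xi=-\log(1-au)\le u\log\frac1{1-b}.
\]
The vector $\alpha-\beta\one$ has sum zero, so
$(\alpha^*-\beta)^2\le\frac{n-1}n\|\alpha-\beta\one\|^2$. From
Lemma~\ref{lem:alpha}, Cauchy--Schwarz and $kc^*\le\frac97\beta$ we obtain
\begin{gather}
 (\alpha^*-\beta)^2\le\frac{n-1}n
 \Bigl(K\log\frac1{1-b}+\frac{Lb}{1-b}\Bigr),\label{eq:a1}\\
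 \alpha^*\le\frac97\beta+\sqrt{\frac{Lb}{1-b}}.\label{eq:a2}
\end{gather}
Also $k\,e_k(r)\ge(1-(k-1)r^*)e_{k-1}(r)$ and $(k-1)r^*\le\frac{81}{70}\mu$.
Since $\alpha^*\le kc^*X^*$, it follows that
\begin{equation}\label{eq:a3}
 \alpha^*\le\frac{90\mu}{70-81\mu}\qquad\text{if }\mu\le\frac25.
\end{equation}
The bounds \eqref{eq:a1}--\eqref{eq:a3} depend only on $k,m,n$.
Appendix~\ref{app:capacity} deduces both assertions from them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:capacity}]
By Lemma~\ref{lem:criterion},
\[
 \kappa:=\frac{Ka+Lb/(1-b)}{2-\beta-\alpha^*}<1.
\]
Jensen's inequality gives $k!\,e_k(Pz)\ge R\prod_jz_j^{\alpha_j}$.
Lemmas~\ref{lem:cap} and~\ref{lem:alpha} and Cauchy--Schwarz therefore show
that
\[
 \log\frac{bR}S\le\frac{(\sqrt{K\xi}+\sqrt{L\eta})^2}{2-\beta-\alpha^*}
 \le\kappa\Bigl(\frac\xi a+\frac{1-b}b\eta\Bigr).
\]
The function $1-\eu^{-t}$ is concave, vanishes at $0$, and is at most $t$.
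Using also $R\le a$, we get
\begin{align*}
 bR-S&\le ab(1-\eu^{-\kappa\xi/a})+\kappa(1-b)R\eta\\
 &\le b(1-\eu^{-\kappa\xi})+\kappa(1-b)(a-R).
\end{align*}
Since $b-C=b(1-\eu^{-\xi})$ and $\kappa<1$, this is compatible with
\eqref{eq:budget} only if $C=b$ and $R=a$. Then $r$ and $c$ are constant and
$S\le ab$, so Corollary~\ref{cor:unique} gives $P=U$.
\end{proof}

\section{The averaging argument on large boards}\label{sec:large}

\begin{proposition}\label{prop:large}
Suppose that $k\ge10$ and $m\ge\frac52k(k-1)$, or that $3\le k\le9$ and
$m\ge600$. Then $U$ is the only maximizer of $F_1$.
\end{proposition}

Let $P$ be a maximizer, and put $s=k-2$ and $\delta=\max\{r^*,c^*\}$. For
$k\ge4$, Proposition~\ref{prop:heavy} gives $\delta\le\theta/m$. The two
lowest orders need a supplement.

\begin{lemma}\label{lem:low}
Let $m\ge600$. If $k=3$, then $m\|r\|^2<2$ and $\delta<0.06$. If $k=4$, then
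$m\|r\|^2<2.24$.
\end{lemma}

\begin{proof}
Put $\Xi=mn\sum p_{ij}^2$. Then $m\|r\|^2\le\Xi$ and $n\|c\|^2\le\Xi$, so
$\delta\le\sqrt{\Xi/600}$. Two equal cells destroy both $\mathcal R$ and
$\mathcal C$, and hence
\[
 \Xi\le mn(1-F_1)\le mn(1-a)(1-b)\le\binom k2^2.
\]
In particular $\delta<0.123$ for $k=3$, while $\delta\le1/200$ for $k=4$.

Jensen's inequality gives
$\sum p_{ij}r_ic_j\ge\prod r_i^{r_i}\prod c_j^{c_j}\ge1/(mn)$, so
\[
 mn\sum_{i,j}p_{ij}(r_i-p_{ij})(c_j-p_{ij})\ge1-2\delta\Xi.
\]
Count the samples in which exactly one pair of cells shares a row, exactly one
pair shares a column, and the two pairs are equal or overlap. This gives
\[
 \binom k2^2\ge\Bigl\{\binom k2(1-2\delta)\Xi+(k)_3(1-2\delta\Xi)\Bigr\}
 (1-4\delta)^{k-3}.
\]
For $k=4$ we get $\Xi(1-10\delta)\le6/(1-4\delta)-4$, so $\Xi<2.24$. For $k=3$
we get $\Xi(1-6\delta)\le1$. Combined with $\delta\le\sqrt{\Xi/600}$, this
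improves $\Xi\le9$ first to $\Xi<3.8$ and then to $\Xi<2$. Thus $\delta<0.06$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
In all cases $4s\delta<1$. Fix two columns of $P$, let $d\in\mathbb R^m$ be
their difference, and put $t=\sum d_i$. Draw $s$ cells. Let $\mathcal E$ be the
event that they lie in distinct columns other than the two fixed ones, and let
$\mathcal M\subseteq\mathcal E$ be the event that their rows are distinct as
well.

Whatever the earlier cells are, each new cell avoids their rows, their columns
and the two fixed columns with probability at least $1-2s\delta$. Thus
$\Pr(\mathcal M)>0$. Let $I$ be the set of rows used, conditional on
$\mathcal M$, and put $q_i=\Pr(i\in I)$. The same observation, applied to the
last cell, gives
\begin{equation}\label{eq:q}
 q_i\le\frac{sr_i}{1-2s\delta}.
\end{equation}
Set
\[
 h=\frac{\Pr(\mathcal M)}{\Pr(\mathcal E)},\qquad\bar q=\frac sm,\qquad
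 w=1-2q^*>0,\qquad V=\|q-\bar q\one\|^2.
\]

Let $P'$ be $P$ with the two columns deleted. The generating polynomial of $I$
is a multiple of the multiaffine part of $e_s(P'^{\,T}z)$, so it is stable.
With the real numbers $\nu_l$ of Theorem~\ref{thm:stable} and
$d(I)=\sum_{i\in I}d_i$,
\[
 \E\Bigl[d(I)^2-\sum_{i\in I}d_i^2\Bigr]=2e_2(\nu)\le e_1(\nu)^2=(q\cdot d)^2.
\]
The column version of Lemma~\ref{lem:two} now gives
\[
 0\ge\frac{Q(d,d)}{\Pr(\mathcal M)}
 =\frac{t^2}h-\E\Bigl[(t-d(I))^2-\sum_{i\notin I}d_i^2\Bigr]
 \ge\frac{t^2}h+w\|d\|^2-(t-q\cdot d)^2.
\]
Write $d=t\one/m+d_0$. Then $\|d\|^2=t^2/m+\|d_0\|^2$ and
$|t-q\cdot d|\le(1-\bar q)|t|+\sqrt V\|d_0\|$. By Cauchy--Schwarz, the last
display forces $d=0$ provided that
\begin{equation}\label{eq:pd}
 \frac{(1-\bar q)^2}{1/h+w/m}+\frac Vw<1.
\end{equation}

For $k\ge4$ we bound $h$ as follows. A sample in
$\mathcal C\setminus\mathcal R$ has two cells in a common row, and a random
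$s$-element subsample retains them with probability $\binom s2/\binom k2$.
Hence $s$ cells have distinct columns and a repeated row with probability at
least $(C-S)\binom s2/\binom k2$. They have a repeated row and meet a fixed
column with probability at most $2s\binom s2\delta^2$. With $z=\binom k2/m$, we
have $b\ge1-z$ and $a\le\eu^{-z}$, so \eqref{eq:gaps} gives
$C-S\ge z(1-\frac32z)$. Since $1-h\ge\Pr(\mathcal E\setminus\mathcal M)$,
\begin{equation}\label{eq:h}
 m(1-h)\ge\binom s2\Bigl(1-\frac32z-2\theta^2\bar q\Bigr).
\end{equation}

Appendix~\ref{app:large} derives \eqref{eq:pd} from \eqref{eq:q}, \eqref{eq:h}
and Lemma~\ref{lem:low}. Thus all columns of $P$ are equal. Then
$F_1=b+(1-b)R$, and maximality forces $R=a$. Hence $P=U$.
\end{proof}

\section{Subpermanents of orders 3 through 9}\label{sec:small}

\begin{proposition}\label{prop:small}
If $3\le k\le9$ and $k<n$, then $\Lambda=\min\{\binom nk,10\}$ is admissible
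for $(k,n,n)$.
\end{proposition}

\begin{proof}
Here $a=b$ and $\Lambda\ge k+1$. Let $P$ maximize $F_\Lambda$. Since $R>0$, the
event $\mathcal E$ of Lemma~\ref{lem:two} has positive probability for every
pair of rows. The entries of $Q_\Lambda$ lie between
$(\Lambda-1)\Pr(\mathcal E)$ and $\Lambda\Pr(\mathcal E)$. That lemma therefore
gives $(\Lambda-1)r_i\le\Lambda r_{i'}$ for all $i,i'$, and likewise for
columns. Hence all line sums are positive and
\[
 nr^*,\ nc^*\le1+\frac1k,\qquad kr^*,\ kc^*\le1.
\]

Put $E_r=k^2\|r-\one/n\|^2/(1-\beta)$, and define $E_c$ in the same way. For
$y,z>0$, AM--GM gives $(y\cdot z)^k\ge\prod_i(y_iz_i/r_i)^{kr_i}$. Applying
Lemma~\ref{lem:cap} to $z\mapsto(y\cdot z)^k$, we obtain
\[
 k!\,e_k(y)\ge a\eu^{-E_r}\prod_i(y_i/r_i)^{kr_i}.
\]
Substitute $y=Pz$ and use AM--GM in each row. This gives
$k!\,e_k(Pz)\ge a\eu^{-E_r}\prod_jz_j^{kc_j}$, and a second application of
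Lemma~\ref{lem:cap} yields
\[
 S\ge a^2\eu^{-E_r-E_c}.
\]

We have $\frac{k-2}{n-2}(nr^*-1)\le\frac{k-2}{k(k-1)}\le\frac16$. By
Lemma~\ref{lem:deficit},
\[
 E_r\le\kappa\log\frac aR,\qquad\text{where }\kappa=\frac{27(n-1)}{8(n-k)},
\]
and similarly for $E_c$. Thus $S\ge a^2(R/a)^\kappa(C/a)^\kappa$, and
Bernoulli's inequality gives
\[
 a^2-S\le\kappa a\,(2a-R-C).
\]

We claim that $\kappa a<\Lambda$. If $k\le n-2$, then $\Lambda=10$, and
$a\le(n-k+1)/n$ gives $\kappa a\le81/16$. If $k=n-1$, then $\Lambda=n$. In that
case $\kappa a=243/64$ for $n=4$, while for $n\ge5$ we have
$a\le24/125<8/27$ and $\kappa a<n-1$.

Maximality gives $a^2-S\ge\Lambda(2a-R-C)$. It follows that $R=C=a$ and
$S\le a^2$, so $P=U$ by Corollary~\ref{cor:unique}.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorems~\ref{thm:rect} and~\ref{thm:ch}]
For $k=2$ we have $F_1=1-\sum p_{ij}^2$, so the weight $1$ is admissible on
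every board. For $k=m=n\ge3$ it is admissible by Hwang's theorem
\cite{Hwang87} when $n=3$, and by Theorem~\ref{thm:per} when $n\ge4$.

In the other cases we may assume $m\le n$ and $3\le k<n$.
Propositions~\ref{prop:capacity} and~\ref{prop:large} together cover $k\ge10$,
and Proposition~\ref{prop:large} covers $k\le9$ with $m\ge600$. This proves
Theorem~\ref{thm:rect}. Admissibility is preserved when the weight increases,
so only the orders $3\le k\le9$ with $k<n$ remain in Theorem~\ref{thm:ch}.
They are Proposition~\ref{prop:small}.
\end{proof}

\appendix

\section{Verification of the capacity criterion}\label{app:capacity}

We complete the proof of Lemma~\ref{lem:criterion}. In both appendices, each
decimal is a bound rounded in the safe direction.

\subsection{The range $n<2k$}

Define
\[
 G(k,n)=\frac{n-1}{n(1-\beta)^2}
 \Bigl(K\log\frac1{1-b}+\frac{10\beta b}{3(1-b)}\Bigr).
\]
It is enough to prove $G(k,n)<1$. Then \eqref{eq:a1} gives $\alpha^*<1$, and
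$a\le\log\frac1{1-b}$ gives
\[
 Ka+\frac{Lb}{1-b}<\frac n{n-1}(1-\beta)^2<1-\beta.
\]

Suppose $k<n\le2k$, and replace $(k,n)$ by $(k+1,n+1)$. Then $b$ is multiplied
by $(1+1/n)^{-k}$. Each of $(1-\beta)^{-1}$, $(n-1)/n$, $\beta$ and
$(1-\beta/5)^{-1}$ is multiplied by at most $1+1/n$. The functions
$\log\frac1{1-b}$ and $\frac b{1-b}$ are convex and vanish at $0$. Hence
\[
 G(k+1,n+1)\le(1+1/n)^{5-k}G(k,n)<G(k,n).
\]
So one initial pair suffices for each value of $n-k$. For $n-k\le9$,
substitution gives
\[
\begin{array}{c|ccccccccc}
n&11&12&13&14&15&16&17&18&19\\\hline
100\,G(10,n)<&94&67&66&70&75&81&87&93&99
\end{array}
\]
For $n-k=10$ we use $G(11,21)<0.72$. For $n-k=d\ge11$ we use the pair
$(d,2d)$. There AM--GM gives $b\le(3/4)^{10}$, so $b/(1-b)<0.06$ and
\[
 G(d,2d)<4\Bigl(\frac{200}{81}+\frac53\Bigr)\cdot0.06<1.
\]

\subsection{Two estimates for $n\ge2k$}

Put $\varphi(x)=\prod_{l=1}^9(1-lx/10)$. Keeping only the nine smallest factors
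of $a$ and of $b$ shows that $a\le\varphi(\mu)$ and $b\le\varphi(\beta)$. The
coefficient of $x^l$ in $1/\varphi(x)$ is $10^{-l}$ times the Stirling number
of the second kind with parameters $(9+l,9)$. For $l=1,\ldots,7$ these Stirling
numbers are
\[
 45,\ 1155,\ 22275,\ 359502,\ 5135130,\ 67128490,\ 820784250.
\]
Therefore
\[
 \frac{1-b}{\beta b}\ge H(\beta):=
 4.5+11.5\beta+22\beta^2+35\beta^3+51\beta^4+67\beta^5+82\beta^6.
\]
We claim that, for $\beta\le1/2$,
\begin{equation}\label{eq:B}
 B:=\frac{10\beta b}{3(1-b)}
 \le\min\Bigl\{\Bigl(1-\frac97\beta\Bigr)^2,\ \frac34-\beta\Bigr\}.
\end{equation}
The power series $H(\beta)-\frac{10}3(1-\frac97\beta)^{-2}$ has positive
coefficients in degrees at most $4$ and negative coefficients afterwards. After
division by $\beta^5$ it is decreasing, and it is positive at $1/2$ because
$427/16>392/15$. This proves the first bound. The second follows from
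\[
 H(\beta)\Bigl(\frac34-\beta\Bigr)
 \ge\frac{27}8+\beta\Bigl(\frac{33}8+5\beta-22\beta^2\Bigr)>\frac{10}3.
\]
Since $Lb/(1-b)=\rho B$, the bounds \eqref{eq:a2} and \eqref{eq:B} give
$\alpha^*\le1$. It remains to check \eqref{eq:criterion}.

\subsection{The range $n\ge2k$, $\mu\ge2/5$}

It is enough to show that $Ka+\rho B+\beta<1$. We have $K<2.47$. If
$\mu\ge9/20$, then $a\le\varphi(9/20)<0.091$, and the sum is less than
$0.225+0.75$. If $2/5\le\mu\le9/20$, then $a\le\varphi(2/5)<0.125$,
$\rho\le3/4$ and $\beta\le9/20$. The sum is then less than
\[
 0.309+\frac34\Bigl(\frac34-\beta\Bigr)+\beta\le0.984.
\]

\subsection{The range $\mu\le2/5$}

By \eqref{eq:B} and $\beta\le\mu$, we have
$\rho B+\beta\le\frac94\mu-\frac53\mu^2$. With \eqref{eq:a3}, the left side of
\eqref{eq:criterion} is at most
\[
 \frac{20a}{9(1-\mu/5)}+T(\mu),\qquad
 T(\mu)=\frac94\mu-\frac75\mu^2+\frac{90\mu}{70-81\mu}.
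\]
The Taylor coefficients of $T$ are nonnegative, so $T$ is increasing and
convex. The hypothesis $m\le\frac52k(k-1)$ gives $a\le\eu^{-1/5}$. For
$\mu\le2/45$ the bound is therefore at most
\[
 \frac{500}{223}\,\eu^{-1/5}+T(2/45)<1.836+0.158<2.
\]
For $2/45\le\mu\le2/5$, replace $a$ by $\varphi(\mu)$. The function
\[
 \frac{\varphi(\mu)}{1-\mu/5}=\prod_{1\le l\le9,\ l\ne2}(1-l\mu/10)
\]
is convex, so only the endpoints need checking. The left endpoint is covered by
the preceding estimate, since $\varphi(2/45)\le\eu^{-1/5}$. At the right
endpoint the bound is less than $0.301+1.634<2$.

\section{Verification of the averaging criterion}\label{app:large}

We prove \eqref{eq:pd}. For $k\ge4$, the bound \eqref{eq:q} and the inequality
$V\le s(q^*-\bar q)$ give
\begin{equation}\label{eq:Vw}
 w\ge\frac{1-4\theta\bar q}{1-2\theta\bar q},\qquad
 \frac Vw\le\bar q\,\frac{s(\theta-1)+2\theta s\bar q}{1-4\theta\bar q}.
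\end{equation}

Suppose first that $k\ge10$ and $m\ge\frac52k(k-1)$. Then
\[
 z\le\frac15,\qquad\bar q\le\frac8{225},\qquad\theta\le\frac97,\qquad
 s(\theta-1)\le\frac{16}7,\qquad\theta s\bar q\le\frac25.
\]
Hence $V/w<3.78\,\bar q$. The last factor in \eqref{eq:h} is at least $0.58$,
so $1-h\ge0.29(s-1)\bar q\ge2.03\,\bar q$. The first term of \eqref{eq:pd} is
thus at most
\[
 (1-2.03\,\bar q)(1-\bar q)^2<1-3.84\,\bar q,
\]
and \eqref{eq:pd} follows.

Now suppose that $3\le k\le9$ and $m\ge600$. Put $N=2s+w+m(1-h)$. The first
term of \eqref{eq:pd} is at most $1/(1+N/m)$. It is therefore enough that
\begin{equation}\label{eq:N}
 \frac{mV}w<\frac N{1+N/600}.
\end{equation}
For $k\ge5$ we bound $mV/w$ by \eqref{eq:Vw}. For $k=3,4$ we use
Lemma~\ref{lem:low} and the consequences
\[
 mV\le s^2\Bigl(\frac{m\|r\|^2}{(1-2s\delta)^2}-1\Bigr),\qquad
 w\ge\frac{1-4s\delta}{1-2s\delta}
\]
of \eqref{eq:q}. We bound $N$ by \eqref{eq:h} and \eqref{eq:Vw} for $k\ge4$,
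and by $N>2s$ for $k=3$. All these bounds are weakest at $m=600$, where they
give
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\\hline
mV/w<&1.85&5.45&9.57&11.6&13.9&16.4&19.1\\
N>&2&5.9&9.78&14.5&20&26&33
\end{array}
\]
Every column satisfies \eqref{eq:N}.

\end{document}
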